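# Framed sheaves on noncommutative partial resolutions, and reducedness of Hilbert schemes of points on canonical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gammelgaard and Gyenge found a bijection between framed torsion-free sheaves on certain noncommutative surfaces $\mathbb P^2_I$ and closed points of Nakajima quiver varieties. They asked whether these sheaves have a moduli scheme, and whether the bijection comes from an isomorphism of schemes. We construct a fine moduli scheme for every framing. We prove that the scheme-theoretic quiver variety is exactly its reduced subscheme, give generators of its nilradical, and show that it is reduced precisely at its smooth points. As an application, the Hilbert scheme of $n$ points on a complex surface with canonical singularities is reduced for every $n$. This answers a question of Jelisiejew and was previously known for $n\le7$.

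## 1. Introduction

We work over $\mathbb C$. Let $\Gamma\subset SL_2(\mathbb C)$ be a nontrivial finite subgroup, with irreducible representations $\rho_i$ ($i\in Q_0$), where $\rho_0$ is trivial. Put $\delta=(\dim\rho_i)$. Let $C$ be the Cartan matrix of the McKay graph and $\Pi$ its preprojective algebra. We write $e_i$ for vertex idempotents and $\mathbf e_i$ for coordinate vectors.

Fix a nonempty subset $I\subseteq Q_0$ and vectors $n\in\mathbb N^I$, $w\in\mathbb N^{Q_0}$. Put
$$K=Q_0\setminus I,\qquad W=\bigoplus\rho_i^{\oplus w_i},\qquad e_I=\sum_{i\in I}e_i,\qquad \Pi_I=e_I\Pi e_I .$$
The noncommutative surface of [GG] is $\mathbb P^2_I=\operatorname{Proj}\Pi_I[z]$.

The letter $v$ always denotes a vector in $\mathbb N^{Q_0}$ with $v|_I=n$. Let $\theta_I$ be the stability parameter equal to $1$ on $I$ and $0$ on $K$. We give the quiver variety $\mathfrak M_{\theta_I}(v,w)$ its natural GIT scheme structure. Put
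$$u(v)=(w-Cv)|_K .$$
Call $v$ *dominant* if $u(v)\ge0$ and *sufficient* if $u(v)\le0$. There is a largest dominant vector $v^+$, and every sufficient $v$ satisfies $v\ge v^+$ (Lemma 2.1).

### Previous results

* Suppose $w|_K=0$ and $v$ is sufficient. Gammelgaard and Gyenge [GG, Theorem 1.3] give a bijection between $\mathfrak M_{\theta_I}(v,w)(\mathbb C)$ and the set of $W$-framed torsion-free sheaves $F$ on $\mathbb P^2_I$ for which $H^1(F(-1))$ has dimension vector $n$. They ask whether this set has an intrinsic scheme structure, and whether the bijection is then an isomorphism. For $I=\{0\}$, moduli spaces were constructed by Gammelgaard [Ga] using a stacky compactification.
* Craw and Yamagishi [CY2] and Bertsch and Gammelgaard [BG, Theorem 1.3] embed quiver schemes into moduli schemes of modules over cornered algebras. For large $v$ these embeddings are bijective on closed points, and [BG] asks whether they are isomorphisms. Orbifold Quot schemes are known to agree with quiver varieties after passing to reduced subschemes ([CGGS2], [Cr], [BG, Theorem 1.4]).
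* Zhou [Zho, Theorem A] proved that a quiver scheme is reduced if the moment map is flat along the semistable locus.
* Let $S$ be a connected surface with canonical singularities. Zheng [Zhe] proved that $\operatorname{Hilb}^n(S)$ is irreducible, and Jelisiejew [Je, Problem XIII] asked whether it is reduced. Building on [CGGS1], Craw and Yamagishi [CY2, Theorems 1.1, 1.2] proved that $\operatorname{Hilb}^n(S)_{\rm red}$ is normal with canonical singularities, and that $\operatorname{Hilb}^n(S)$ is reduced for $n\le7$.

### New results

Join a new vertex $\infty$ to each $i\in Q_0$ by $w_i$ edges, and let $P$ be the path algebra of the doubled quiver. Choose signs with $\epsilon(\bar a)=-\epsilon(a)$, where $\bar a$ is the arrow opposite to $a$. For each vertex $j$ put $r_j=\sum\epsilon(a)a\bar a$, the sum running over arrows ending at $j$. Define
$$\mathfrak r=(r_i: i\in Q_0),\qquad A=P/\mathfrak r,\qquad e=e_\infty+e_I,\qquad A_I=eAe .$$
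The relation $r_\infty$ is deliberately not imposed. We write $[A,A]$ for the linear span of commutators. The sum of all the $r_j$ is a sum of commutators, so $r_\infty\in A_I\cap[A,A]$.

**Theorem A.** *For all $I,n,w$, the $W$-framed torsion-free sheaves $F$ on $\mathbb P^2_I$ with $\dim H^1(F(-1))=n$ have a quasi-projective fine moduli scheme $\mathcal M=\mathcal M_I(n,w)$. It is the moduli scheme of $A_I$-modules of dimension vector $(1,n)$ generated at $\infty$.*

Each $a\in A_I$ therefore defines a regular function $\operatorname{tr}(a)$ on $\mathcal M$.

**Theorem B.** *For every $v$, the scheme $\mathfrak M_{\theta_I}(v,w)$ is reduced and is canonically a closed subscheme of $\mathcal M$. For every $v\ge v^+$,*
$$\mathfrak M_{\theta_I}(v,w)=\mathcal M_{\rm red}.$$
*The nilradical of $\mathcal O_{\mathcal M}$ is generated by the functions $\operatorname{tr}(a)$ with $a\in A_I\cap[A,A]$.*

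**Theorem C.** *Let $t=\operatorname{tr}(r_\infty)$. For a closed point $F\in\mathcal M$ the following are equivalent:*

1. *$\mathcal M$ is smooth at $F$;*
2. *$\mathcal M$ is reduced at $F$;*
3. *$dt$ vanishes on the Zariski tangent space at $F$;*
4. *up to isomorphism, $F$ is the direct image of exactly one framed torsion-free sheaf on $[\mathbb P^2/\Gamma]$.*

*If $I\ne Q_0$, $w\neq0$ and $m\ge1$, then $\mathcal M_I(m\delta|_I,w)$ is not reduced.*

Thus the bijection of [GG] extends to all framings. It always comes from an isomorphism onto $\mathcal M_{\rm red}$, and it comes from an isomorphism onto $\mathcal M$ exactly when $\mathcal M$ is smooth.

Let $\operatorname{Quot}^n_I$ be the orbifold Quot scheme of [CGGS2], which parametrises $\Pi_I$-module quotients of $e_I\Pi e_0$ of dimension vector $n$. For $I=\{0\}$ it is $\operatorname{Hilb}^n(\mathbb C^2/\Gamma)$.

**Theorem D.**

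1. *The nilradical of $\operatorname{Quot}^n_I$ is generated by the traces of the elements of $\Pi_I\cap[\Pi,\Pi]$.*
2. *If $I=\{i\}$ with $\dim\rho_i=1$, then $\operatorname{Quot}^n_I$ is reduced. In particular, $\operatorname{Hilb}^n(\mathbb C^2/\Gamma)\cong\mathfrak M_{\theta_{\{0\}}}(n\delta,\mathbf e_0)$ as schemes.*
3. *If $S$ is a connected quasi-projective surface with canonical singularities, then $\operatorname{Hilb}^n(S)$ is reduced for every $n$. Hence it is a normal variety of dimension $2n$ with canonical singularities.*

The main step is Theorem 3.4. We compute the invariant ring of the gauge group at $K$ in the limit $v|_K\to\infty$, where the relations coming from matrix size disappear. An identity for square-zero matrices shows that this limit is attained, scheme-theoretically, at $v^+$.

Sections 2–5 prove Theorems B and D using modules only. Section 6 proves Theorem A, and Section 7 proves Theorem C. We do not use the bijection of [GG].

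## 2. Pointed modules

The full subgraph on $K$ is a disjoint union of finite ADE diagrams. So its Cartan matrix $C_K$ is positive definite, $C_K^{-1}$ has nonnegative entries, and its preprojective algebra $\Pi^K=A/AeA$ is finite-dimensional. Algebras are graded by path length, and a subscript $+$ denotes the part of positive degree. Write $v_K=v|_K$ and
$$u(v)=w'-C_Kv_K,\qquad w'_k=w_k-\sum_{i\in I}C_{ki}n_i\ge0 .$$

**Lemma 2.1.** *There is a largest dominant vector $v^+$, and every sufficient $v$ satisfies $v\ge v^+$. If $v\ge v^+$ and $v\ne v^+$, there is $k\in K$ with $u_k(v)<0$ and $v-\mathbf e_k\ge v^+$.*

*Proof.* The vector with $v_K=0$ is dominant. Dominant vectors satisfy $v_K\le C_K^{-1}w'$, and sufficient vectors satisfy the reverse inequality. The function $u_k$ is nondecreasing in each $v_j$ with $j\neq k$, so the componentwise maximum of two dominant vectors is dominant. This proves the first sentence.

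If $v\ge v^+$ and $v\neq v^+$, then some $u_k(v)$ is negative. For this $k$ we have $v_k>v^+_k$, since otherwise $u_k(v)\ge u_k(v^+)\ge0$. ∎

Choose $h\ge1$ with $\Pi^K_h=0$. Then $A_h=\sum_{p+q=h}A_peA_q$. It follows that $Ae=A_{\le h}e\cdot A_I$, and that $eA_de\subseteq(eA_+e)^2$ for $d\ge h+2$. So $Ae$ is a finitely generated right $A_I$-module and $A_I$ is a finitely generated algebra (compare [BG]).

Throughout, $R$ is a finitely generated commutative $\mathbb C$-algebra unless stated otherwise. A *pointed $A$-module over $R$* is an $A\otimes R$-module $M$ that is finite over $R$, is generated by $M_\infty=e_\infty M$, and is equipped with an identification $M_\infty=R$. We do not assume that $M$ is flat over $R$. Morphisms must be the identity on $M_\infty$, so they are surjective. Pointed $A_I$-modules are defined in the same way.

If $N$ is a pointed $A_I$-module, then
$$\widetilde N=Ae\otimes_{A_I}N$$
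is a pointed $A$-module with $e\widetilde N=N$. By adjunction, the pointed $A$-modules $M$ with $eM\cong N$ are exactly the quotients of $\widetilde N$ by submodules killed by $e$.

Let $X$ be the affine representation scheme of $A_I$ in dimension $(1,n)$, and let $X^\circ\subseteq X$ be the open locus of modules generated at $\infty$. The group $G_I=\prod_{i\in I}GL_{n_i}$ acts freely on $X^\circ$. By King's construction [Ki], there is a principal bundle
$$X^\circ\longrightarrow \mathcal M:=X^\circ/G_I$$
with quasi-projective base. The scheme $\mathcal M$ represents pointed $A_I$-modules $N$ for which each $N_i$ is projective of rank $n_i$. We take this as the definition of $\mathcal M$ and identify it with the moduli scheme of sheaves in Section 6.

Let $\mathbb V(v)$ be the space of representations of $P$ of dimension $(1,v)$, and let $Z(v)\subseteq\mathbb V(v)$ be the representation scheme of $A$. Put $G_K=\prod_{k\in K}GL_{v_k}$. The map $(r_i)_{i\in Q_0}$ is the moment map for $G_I\times G_K$. Taking traces shows that $r_\infty$ vanishes on $Z(v)$. A module $M$ is $\theta_I$-semistable exactly when $eM$ is generated by $M_\infty$. Hence $Z(v)^{ss}$ is the preimage of $X^\circ$ under $M\mapsto eM$.

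Put
$$\mathcal B(v)=\mathbb C[Z(v)]^{G_K},\qquad Y(v)=\operatorname{Spec}\mathcal B(v).$$
The morphism $Z(v)\to X$ factors through $Y(v)$. Taking the quotient in two stages gives
$$\mathfrak M_{\theta_I}(v,w)=Z(v)^{ss}/\!/(G_I\times G_K)=(Y(v)\times_XX^\circ)/G_I. \tag{2.1}$$

Given a representation $M$ and a vertex $k\in K$, we use the notation
$$M_k\xrightarrow{\ \alpha=(\bar a)\ }\widehat M_k:=\bigoplus_{a:j\to k}M_j\xrightarrow{\ \beta=(\epsilon(a)a)\ }M_k,\qquad D=\alpha\beta . \tag{2.2}$$
The quiver has no loops, so $\widehat M_k$ does not involve $M_k$. We have $r_k=\beta\alpha$. Each arrow $a:j\to k$ contributes to $r_j$ the term $-D_{aa}$, where $D_{aa}$ is the corresponding diagonal block. If $\dim M=(1,v)$, then $\dim\widehat M_k=2v_k+u_k(v)$.

## 3. The trace relations

We use two known results.

**(Inv)** ([Lu, Theorem 1.3] for generators, [CY1, Theorem 1.2] for relations.) Consider a quiver with an ideal of relations $\mathfrak r$, a dimension vector, and a set $K$ of vertices. Let $e$ be the sum of the idempotents outside $K$.

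* The $G_K$-invariant functions on the representation space of the quiver are generated by traces of cycles inside $K$ and by matrix entries of paths with both ends outside $K$.
* Restriction to the $G_K$-invariant functions on the subscheme defined by $\mathfrak r$ is surjective. Its kernel is generated by the traces of elements of $e_k\mathfrak re_k$ ($k\in K$) and the matrix entries of elements of $e\mathfrak re$.

**(MOV)** ([MOV, Theorem 1.4(a)].) We have $\Pi^K_+=[\Pi^K,\Pi^K]$.

Since $aeb=ebae+[ae,eb]$, statement (MOV) implies
$$A_+=eA_+e+[A,A]. \tag{3.1}$$

The next lemma also follows from Strickland's equations for varieties of square-zero matrices [St]. We give a direct proof.

**Lemma 3.1.** *Let $D$ be a $d\times d$ matrix over a commutative $\mathbb C$-algebra, with $D^2=0$ and $\operatorname{tr}D=0$. If $2m>d$, all $m\times m$ minors of $D$ vanish.*

*Proof.* We may assume $m\le d$. Let $s$ be a variable and put $g=1+sD$, so that $g^{-1}=1-sD$. We have
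$$\tfrac{d}{ds}\det g=\det g\cdot\operatorname{tr}(g^{-1}D)=0,$$
and hence $\det g=1$. By Jacobi's identity for complementary minors, each $m\times m$ minor of $g$ equals, up to sign, a $(d-m)\times(d-m)$ minor of $g^{-1}$. So its degree in $s$ is at most $d-m<m$. Its coefficient of $s^m$ is the corresponding minor of $D$. ∎

For $v'\le v$, adding a summand on which all arrows act as zero gives a graded homomorphism $\mathcal B(v)\to\mathcal B(v')$. The following is a scheme-theoretic form of the familiar reduction to dominant weights (compare [Maf]).

**Proposition 3.2.** *If $u_k(v)<0$, then $\mathcal B(v)\to\mathcal B(v-\mathbf e_k)$ is an isomorphism. Hence $\mathcal B(v)\to\mathcal B(v^+)$ is an isomorphism for all $v\ge v^+$.*

*Proof.* Put $m=v_k$ and $d=2m+u_k(v)<2m$. In the notation (2.2), $\mathbb V(v)$ is the product of the space of pairs $(\alpha,\beta)$ and the space $\mathbb V'$ of the remaining arrows.

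By the fundamental theorems of invariant theory, $\mathbb C[\alpha,\beta]^{GL_m}$ is the polynomial ring in the entries of $D$ modulo the minors of size $m+1$. Apply (Inv) to the two-vertex quiver with arrows $\alpha,\beta$ and relation $\beta\alpha$. It shows that imposing $\beta\alpha=0$ imposes exactly the relations $\operatorname{tr}D=0$ and $D^2=0$ on the invariants.

The entries of the other $r_j$ are polynomials in $D$ and the coordinates of $\mathbb V'$. They are $GL_m$-invariant, and their expressions do not depend on $m$. Since $GL_m$ is reductive,
$$\mathbb C[Z(v)]^{GL_m}=\frac{\mathbb C[\operatorname{Mat}_d\times\mathbb V']}{\big(\wedge^{m+1}D,\ D^2,\ \operatorname{tr}D,\ r_j\ (j\in Q_0\setminus\{k\})\big)} .$$
For $v-\mathbf e_k$ the same formula holds with $\wedge^mD$ in place of $\wedge^{m+1}D$. The two ideals are equal by Lemma 3.1. Now take invariants under the other factors of $G_K$. The last assertion follows from Lemma 2.1. ∎

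Next we pass to the limit. Call a path *primitive* if it has positive length, its ends lie outside $K$, and its interior vertices lie in $K$. Then $ePe$ is the path algebra of the possibly infinite quiver whose arrows are the primitive paths. Let $\mathcal U$ be the polynomial ring on the following symbols, graded by length:

* one symbol for each cycle of positive length inside $K$, up to rotation;
* one symbol for each matrix entry, in dimension $(1,n)$, of each primitive path.

Let $\mathcal J\subset\mathcal U$ be the ideal generated by the formal matrix entries of elements of $e\mathfrak re$ and the formal traces of elements of $e_k\mathfrak re_k$, $k\in K$. Here the formal trace of a cycle that leaves $K$ is computed by rotating it to start outside $K$ and taking the matrix trace. The ideal $\mathcal J$ is homogeneous.

Put $\mathcal B_\infty=\mathcal U/\mathcal J$. By (Inv), evaluation gives compatible graded surjections $\mathcal B_\infty\to\mathcal B(v)$ for all $v$.

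**Proposition 3.3.** *The map $\mathcal B_\infty\to\mathcal B(v)$ is an isomorphism for all $v\ge v^+$.*

*Proof.* Fix $d$, and suppose first that $v_k\ge d$ for all $k\in K$. We claim that $\mathcal U\to\mathbb C[\mathbb V(v)]^{G_K}$ is injective in degree $d$.

A monomial $\omega\in\mathcal U$ of degree $d$ is a multiset of cycles in $K$ and of primitive paths with labelled ends. Altogether these pass through vertices of $K$ at most $d$ times. Label the passages through each $k$ by distinct basis vectors of $\mathbb C^{v_k}$. Each occurrence of an arrow now determines a matrix coordinate on $\mathbb V(v)$. Let $\omega^\sharp$ be the product of these coordinates.

The monomial $\omega^\sharp$ occurs with positive coefficient in the image of $\omega$. Each chosen basis vector appears in $\omega^\sharp$ exactly once as a source index and once as a target index. So there is only one way to join the factors of $\omega^\sharp$ into cycles in $K$ and primitive paths. Thus $\omega^\sharp$ occurs in the image of no other monomial of $\mathcal U$. This proves the claim.

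By (Inv), the image of $\mathcal J$ is the kernel of $\mathbb C[\mathbb V(v)]^{G_K}\to\mathcal B(v)$. Hence $\mathcal B_\infty\to\mathcal B(v)$ is bijective in degree $d$ for such $v$. By Proposition 3.2 it is then bijective in degree $d$ for every $v\ge v^+$. Since $d$ was arbitrary, the proposition follows. ∎

Let $X^{\rm tr}\subseteq X$ be the closed subscheme defined by $\operatorname{tr}(a)=0$ for all $a\in A_I\cap[A,A]$.

**Theorem 3.4.** *For every $v$, the morphism $Y(v)\to X$ is a closed immersion into $X^{\rm tr}$. For $v\ge v^+$ it is an isomorphism onto $X^{\rm tr}$.*

*Proof.* It suffices to show that $\operatorname{Spec}\mathcal B_\infty\to X$ is an isomorphism onto $X^{\rm tr}$. Let $R$ be any commutative $\mathbb C$-algebra.

The cycles of positive length, up to rotation, form a basis of $P_+/[P,P]$. So a homomorphism $\mathcal U\to R$ is the same as a pair $(N,\sigma)$, where

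* $N$ is a matrix representation of $ePe$ over $R$ of dimension $(1,n)$, and
* $\sigma:P_+/[P,P]\to R$ is a linear map that agrees with $\operatorname{tr}_N$ on $eP_+e$.

The homomorphism kills $\mathcal J$ exactly when $N$ factors through $A_I$ and $\sigma$ kills $\mathfrak r$. Indeed, $e_i\mathfrak re_j$ consists of commutators when $i\ne j$, and on $e\mathfrak re$ the map $\sigma$ equals $\operatorname{tr}_N$.

Thus an $R$-point of $\operatorname{Spec}\mathcal B_\infty$ is a point $N\in X(R)$ together with a linear map $\sigma:A_+/[A,A]\to R$ that agrees with $\operatorname{tr}_N$ on $eA_+e$. By (3.1), the map $eA_+e\to A_+/[A,A]$ is surjective. Its kernel is $A_I\cap[A,A]$. So $\sigma$ is unique if it exists, and it exists exactly when $N\in X^{\rm tr}(R)$. ∎

## 4. Reducedness and the proof of Theorem B

We use the following case of [CB, Theorems 1.2, 5.6 and Corollary 5.7].

**(CB)** Let $\gamma\neq0$ be a dimension vector for a quiver with symmetrised Euler form $(\,,\,)$. Suppose that $(\gamma',\gamma-\gamma')\le-2$ for all $0<\gamma'<\gamma$. Then the representation scheme of the preprojective algebra in dimension $\gamma$ is reduced.

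The next proposition is close to results in [BS] and [Zho]. We include a direct proof.

**Proposition 4.1.** *If $v$ is dominant, then $Z(v)^{ss}$ is reduced.*

*Proof.* Let $Z_K\subseteq\mathbb V(v)$ be the zero scheme of the $r_k$ with $k\in K$. Form a graph by taking the subgraph on $K$ and joining one new vertex to each $k$ by $w'_k$ edges. Splitting matrices into rows and columns identifies $Z_K$ with the product of an affine space and the preprojective representation scheme of this graph in dimension $\gamma=(1,v_K)$. The relation at the new vertex follows from the others by taking traces.

In any decomposition of $\gamma$ into two nonzero parts, one part has the form $\gamma'=(0,c)$. Then
$$(\gamma',\gamma-\gamma')=-c\cdot u(v)-c^TC_Kc\le-2 .$$
So $Z_K$ is reduced by (CB).

The scheme $Z(v)$ is cut out of $Z_K$ by the entries $\mu_1,\dots,\mu_q$ of the $r_i$ with $i\in I$, where $q=\dim G_I$. Fix a closed point $M\in Z(v)^{ss}$. For each $i\in I$, choose $n_i$ paths from $\infty$ to $i$ whose values form a basis of $M_i$. Use them as the columns of a matrix-valued function $\Phi_i$ on $\mathbb V(v)$. Then $\Phi_i$ is $G_K$-invariant, $\Phi_i(M)$ is invertible, and $g\in G_I$ sends $\Phi_i$ to $g_i\Phi_i$.

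Let $\varphi_1,\dots,\varphi_q$ be the entries of the $\Phi_i$. The Hamiltonian vector fields of the $\mu_a$ give the action of a basis of $\operatorname{Lie}G_I$. Therefore the matrix of Poisson brackets $(\{\varphi_b,\mu_a\})$ is invertible at $M$. Since $\varphi_b$ is $G_K$-invariant, the derivation $\{\varphi_b,-\}$ kills the entries of the $r_k$ with $k\in K$. So it descends to $\mathbb C[Z_K]$.

Let $O$ be the completed local ring of $Z_K$ at $M$. It is reduced, because $Z_K$ is reduced and of finite type over $\mathbb C$. Taking $O$-linear combinations of the derivations above gives derivations $\partial_b$ of $O$ with $\partial_b\mu_a=\delta_{ab}$. The map
$$f\longmapsto\sum_{p\ge0}\frac{(-\mu_1)^p}{p!}\,\partial_1^pf$$
is a ring endomorphism of $O$. It kills $\mu_1$ and is the identity modulo $\mu_1$. So it embeds $O/(\mu_1)$ in $O$, and $O/(\mu_1)$ is reduced. (This is Zariski's argument for splitting off a derivation.)

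The derivations $\partial_2,\dots,\partial_q$ descend to $O/(\mu_1)$. By induction, $O/(\mu_1,\dots,\mu_q)$ is reduced. This is the completed local ring of $Z(v)$ at $M$. ∎

**Proof of Theorem B.** By (2.1) and Theorem 3.4, $\mathfrak M_{\theta_I}(v,w)$ is a closed subscheme of $\mathcal M$. Repeated use of Proposition 3.2 gives a dominant $v'\le v$ with $Y(v')=Y(v)$ as subschemes of $X$. Hence $\mathfrak M_{\theta_I}(v,w)=\mathfrak M_{\theta_I}(v',w)$, which is reduced by Proposition 4.1.

For $v\ge v^+$, Theorem 3.4 says that this subscheme is cut out by the functions $\operatorname{tr}(a)$ with $a\in A_I\cap[A,A]$. These functions vanish at every closed point $N$. Indeed, $\operatorname{tr}_N(a)$ is the trace of $a$ on the finite-dimensional $A$-module $\widetilde N$. A reduced closed subscheme containing all closed points is $\mathcal M_{\rm red}$. ∎

## 5. Hilbert and Quot schemes: proof of Theorem D

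Take $w=\mathbf e_0$, and let $b:\infty\to0$ and $\bar b:0\to\infty$ be the framing arrows. Put $A'=A/(\bar b)$. Then
$$eA'e=\mathbb Ce_\infty\oplus e_I\Pi e_0\,b\oplus\Pi_I . \tag{5.1}$$
So a pointed $eA'e$-module over $R$ is the same as an $R$-finite $\Pi_I\otimes R$-module quotient of $e_I\Pi e_0\otimes R$, as in [CGGS1, CGGS2]. Thus $\mathcal Q=\operatorname{Quot}^n_I$ is the closed subscheme of $\mathcal M$ on which the action factors through $eA'e$.

The subscheme $\mathcal Q$ contains every closed point $N$ of $\mathcal M$. Indeed, $\widetilde N$ is a stable ADHM datum with one-dimensional framing (see §6.2 for the dictionary). For such a datum the outgoing framing map $\bar b$ is zero [Na2, §2.2]. Hence the scheme-theoretic intersection $\mathcal Q\cap\mathcal M_{\rm red}$ equals $\mathcal M_{\rm red}=\mathcal Q_{\rm red}$.

**(1)** By Theorem B, the nilradical of $\mathcal Q$ is generated by the restrictions of $\operatorname{tr}(a)$ for $a\in A_I\cap[A,A]$. Such an $a$ lies in $A_+$, and the middle summand of (5.1) acts with trace zero. So on $\mathcal Q$ the function $\operatorname{tr}(a)$ equals the trace of the image of $a$ in $\Pi=A/Ae_\infty A$. This image lies in $\Pi_I\cap[\Pi,\Pi]$.

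Conversely, the trace of any element of $\Pi_I\cap[\Pi,\Pi]$ vanishes at each closed point $N$, because it can be computed on the finite-dimensional $\Pi$-module $\bigoplus_{i\in Q_0}\widetilde N_i$. So this trace is nilpotent.

**(2)** Let $I=\{i\}$ with $\dim\rho_i=1$. The Morita equivalence between $\Pi$ and $\mathbb C[x,y]\rtimes\Gamma$ [CBH, §3] identifies $\Pi_I$ with $\mathbb C[x,y]^\Gamma$.

For $p\in\mathbb C^2\setminus\{0\}$, the functions on the free orbit $\Gamma p$ give a $\Pi$-module of dimension $\delta$. An element $g\in\Pi_I$ has trace $g(p)$ on this module. If $g\in[\Pi,\Pi]$, then $g(p)=0$ for all such $p$, so $g=0$. Hence $\Pi_I\cap[\Pi,\Pi]=0$, and by (1) we get $\mathcal Q=\mathcal M_{\rm red}$.

For $I=\{0\}$ we have $u(n\delta)=0$, so $n\delta=v^+$. Theorem B gives the stated isomorphism.

**(3)** We use the local reduction of [CY2]. Let $Z\subset S$ be a finite subscheme, with length $n_p$ at each point $p$ of its support. A flat deformation of $Z$ over a local Artin ring $R$ is the same as a collection of flat deformations of its components. Each of these is a quotient of $\widehat{\mathcal O}_{S,p}\otimes R$.

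Moreover, $\widehat{\mathcal O}_{S,p}\cong\mathbb C[[x,y]]^{\Gamma_p}$ for a finite, possibly trivial, subgroup $\Gamma_p\subset SL_2(\mathbb C)$. So the completed local ring of $\operatorname{Hilb}^n(S)$ at $Z$ is isomorphic to a completed local ring of
$$\prod_p\operatorname{Hilb}^{n_p}(\mathbb C^2/\Gamma_p).$$
This product is reduced by (2) and the smoothness of $\operatorname{Hilb}^m(\mathbb C^2)$. Hence $\operatorname{Hilb}^n(S)$ is reduced. The remaining assertions hold for $\operatorname{Hilb}^n(S)_{\rm red}$ by [CY2, Theorem 1.1]. ∎

**Example 5.1.** Orbifold Quot schemes need not be reduced for general $I$. Take $\Gamma=\mathbb Z/4$, $I=\{0,2\}$ and $n=(1,0)$. The algebra $\Pi/(e_2)$ is the preprojective algebra of type $A_3$ with middle vertex $0$. Therefore
$$\operatorname{Quot}^n_I=\operatorname{Spec}\,e_0(\Pi/(e_2))e_0\cong\operatorname{Spec}\mathbb C[s]/(s^2).$$
In particular, the bijective embeddings of [BG] are not always isomorphisms.

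## 6. Families of framed sheaves: proof of Theorem A

A flat family on $\mathbb P^2_I$ need not lift to a flat family on $[\mathbb P^2/\Gamma]$. We therefore prove a version of the ADHM correspondence with no flatness hypothesis.

### 6.1 The moduli functor

For a $\Gamma$-module $V$, put $V_i=\operatorname{Hom}_\Gamma(\rho_i,V)$ and $V_I=\bigoplus_{i\in I}V_i$. Let $\ell=\{z=0\}\subset\mathbb P^2$. All sheaves on $\mathbb P^2_R$ below are coherent and $\Gamma$-equivariant. We write $\kappa$ for the residue field at a closed point of $\operatorname{Spec}R$.

The category $\operatorname{coh}\mathbb P^2_{I,R}$ consists of finitely generated graded $\Pi_I[z]\otimes R$-modules, modulo those that vanish in large degrees. Put $\Lambda=\mathbb C[x,y,z]\rtimes\Gamma$. By [CBH, §3] we have $\Pi_I[z]=f\Lambda f$, where $f\in\mathbb C\Gamma$ is a sum of primitive idempotents, one for each $\rho_i$ with $i\in I$. Both algebras are finite over $\mathbb C[x,y,z]^\Gamma$.

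Multiplication by $f$ is exact and has a fully faithful left adjoint. It therefore induces a Serre quotient functor
$$\tau_*:\operatorname{coh}_\Gamma\mathbb P^2_R\longrightarrow\operatorname{coh}\mathbb P^2_{I,R},$$
which is the direct image of [GG]. Let $\mathcal K$ be its kernel.

Since $\Pi^K$ is finite-dimensional, a power of $(x,y)$ lies in $\Lambda f\Lambda$. So objects of $\mathcal K$ are supported over the origin. If the support of a sheaf $T$ misses $\ell_R$, then it is finite over $\operatorname{Spec}R$, and $z$ identifies all twists of $T$. It follows that
$$\mathcal K=\{T:\ \operatorname{supp}T\cap\ell_R=\varnothing,\ H^0(T)_I=0\}. \tag{6.1}$$

Let $F=\tau_*E$. The following notions do not depend on the lift $E$.

* A *framing* of $F$, or of $E$, is an equivariant isomorphism $E|_{\ell_R}\cong W\otimes\mathcal O_{\ell_R}$.
* The cohomology of $F$ is $H^p(F(d))=H^p(E(d))_I$. Over $\mathbb C$ this agrees with the definition $\operatorname{Ext}^p(\mathcal O_{\mathbb P^2_I},F(d))$ of [GG]. Indeed, $\mathcal O_{\mathbb P^2_I}=\tau_*\bigoplus_{i\in I}\rho_i\otimes\mathcal O$, and all equivariant Ext groups from this bundle to objects of $\mathcal K$ vanish.
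* As in [AZ], $F$ is *flat* if $F\otimes_R-$ is exact. Equivalently, $E$ is $R$-flat away from the origin and $H^0(\mathbb A^2_R,E)_I$ is $R$-flat. The latter module is finite over $\mathbb C[x,y]^\Gamma\otimes R$. So, by the local criterion for flatness, $F$ is flat exactly when $\mathcal Tor^R_p(E,\kappa)\in\mathcal K$ for all $p>0$ and all $\kappa$.

As in [GG], an object over $\mathbb C$ is *torsion-free* if it has a torsion-free lift.

A *family over $R$* is a flat framed object $F$ whose closed fibres $F_\kappa$ are torsion-free with $\dim H^1(F_\kappa(-1))=n$. Theorem A asserts that $\mathcal M$ represents the functor of isomorphism classes of families. The $\mathbb C$-points of this functor form the set considered in [GG].

### 6.2 ADHM without flatness

**Lemma 6.1.** *Let $E$ be a framed sheaf on $\mathbb P^2_R$ on which $z$ is injective. Let $E^0$ be its largest subsheaf whose support misses $\ell_R$. Then:*

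1. *$E$ is locally free near $\ell_R$;*
2. *$H^2(E(d))=0$ for $d\ge-2$;*
3. *$H^0(E(-1))=H^0(E^0(-1))$.*

*Proof.* At a point of $\ell_R$, lift a basis of $E/zE$ to get a surjection from a free module onto the stalk of $E$. Since $z$ is injective on $E$, the kernel is zero modulo $z$. So the kernel is zero, which gives (1).

For the rest, use the sequences
$$0\to E(d-1)\to E(d)\to W\otimes\mathcal O_{\ell_R}(d)\to0 .$$
For $d\ge-1$ they give $H^2(E(d-1))\cong H^2(E(d))$, and Serre vanishing gives (2). For $d\le-1$ they show that every section of $E(-1)$ is divisible by every power of $z$. By Krull's intersection theorem such a section vanishes near $\ell_R$, which gives (3). ∎

Call a framed sheaf $E$ *admissible* if $z$ is injective on $E$ and $H^0(E(-1))=0$. Morphisms of admissible sheaves must respect the framings. An admissible sheaf has no nonzero subsheaf in $\mathcal K$. By Lemma 6.1, a framed sheaf over $\mathbb C$ is admissible exactly when it is torsion-free.

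Put $L=\mathbb Cx\oplus\mathbb Cy$ and $W_R=W\otimes R$. By the McKay dictionary [CBH, §3], a pointed $A$-module $M$ is the same as a finite $R$-module $V=\bigoplus_{i\in Q_0}M_i\otimes\rho_i$ with equivariant $R$-linear maps
$$(B_x,B_y):L\otimes V\to V,\qquad \mathsf i:W_R\to V,\qquad \mathsf j:V\to W_R,$$
such that $[B_x,B_y]+\mathsf{ij}=0$ and $\mathsf i(W_R)$ generates $V$ under $B_x,B_y$. The dictionary comes from a Morita equivalence of algebras, so it needs no flatness.

Let $\mathcal C(M)$ be the following complex in degrees $-1,0,1$:
$$V\otimes_R\mathcal O(-1)\xrightarrow{\ a\ }(L\otimes V\oplus W_R)\otimes_R\mathcal O\xrightarrow{\ b\ }V\otimes_R\mathcal O(1),$$
$$a=\begin{pmatrix}y-zB_y\\-x+zB_x\\ z\mathsf j\end{pmatrix},\qquad b=\begin{pmatrix}x-zB_x& y-zB_y& z\mathsf i\end{pmatrix}.$$
Put $E(M)=\mathcal H^0(\mathcal C(M))$.

**Proposition 6.2.** *The functor $M\mapsto E(M)$ is an equivalence from pointed $A$-modules over $R$ to admissible sheaves on $\mathbb P^2_R$. Moreover, $\mathbf R\Gamma(E(M)(-1))=V[-1]$.*

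*Proof.* We adapt the monad argument of [Na2, Chapter 2].

*The sheaf $E(M)$ is admissible.* The map $a$ is injective because $y-zB_y$ is monic in $y$. The map $b$ is surjective along $\ell_R$. On $\mathbb A^2_R$ its cokernel is the quotient of $V$ by the submodule that $\mathsf i(W_R)$ generates under $B_x,B_y$. So surjectivity of $b$ is equivalent to the generation condition, and $\mathcal C(M)$ has cohomology only in degree $0$.

The restriction $\mathcal C(M)|_{\ell_R}$ is the direct sum of an exact Koszul complex and $W\otimes\mathcal O_{\ell_R}$. The exact sequence
$$0\to\mathcal C(M)(-1)\xrightarrow{z}\mathcal C(M)\to\mathcal C(M)|_{\ell_R}\to0$$
then shows that $z$ is injective on $E(M)$, and it provides the framing. Since $\mathcal O(-1)$ and $\mathcal O(-2)$ have no cohomology, $\mathbf R\Gamma(E(M)(-1))=V[-1]$.

*Full faithfulness.* For all $R$-modules $U,U'$ we have
$$\operatorname{Ext}^*(U\otimes_R\mathcal O,\,U'\otimes_R\mathcal O(-d))=0\qquad(d=1,2).$$
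The spectral sequence computing $\operatorname{Hom}(\mathcal C(M),\mathcal C(M'))$ in the derived category therefore lies in the first quadrant. So maps $E(M)\to E(M')$ correspond bijectively to chain maps.

Comparing coefficients of $x$ and $y$ shows that a chain map has the form $(g,\operatorname{diag}(g,g,g'),g)$. It respects the framings exactly when $g'=1$. The coefficient of $z$ then says that $g$ is a morphism of pointed modules.

*Essential surjectivity.* Let $E$ be admissible. By Lemma 6.1, the sheaves $E(-1)$ and $E(-2)$ have cohomology only in degree $1$. The same holds for $E\otimes\Omega^1$, because $\Omega^1$ is a subbundle of $\mathcal O(-1)^3$ and a quotient of $\mathcal O(-2)^3$.

Beilinson's spectral sequence applies to every coherent sheaf on $\mathbb P^2_R$. Its construction uses only the Koszul resolution of the diagonal and the flatness of $\mathbb P^2_R$ over $R$. Here it exhibits $E$ as the only cohomology of an equivariant complex
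$$V'\otimes_R\mathcal O(-1)\xrightarrow{a}U\otimes_R\mathcal O\xrightarrow{b}V\otimes_R\mathcal O(1),$$
where $V',U,V$ are finite $R$-modules. Write $a=xa_x+ya_y+za_z$, and similarly for $b$.

Since $z$ is injective on $E$ and on each term, the restriction of this complex to $\ell_R$ is quasi-isomorphic to $W\otimes\mathcal O_{\ell_R}$. Taking hypercohomology gives an exact sequence
$$0\to W_R\to U\xrightarrow{(b_x,b_y)}V\oplus V\to0 .$$
The terms and the cohomology of the restricted complex are flat over $\ell$. So we may restrict further to the point $[1:0:0]$. This shows that $a_x$ is injective and $\ker b_x=a_x(V')\oplus W_R$. Hence $b_ya_x:V'\to V$ is an isomorphism.

From $ba=0$ we get $b_xa_x=b_ya_y=0$ and $b_xa_y=-b_ya_x$. Identify $V'$ with $V$ by $b_xa_y$. Then $(a_y,-a_x)$ splits the exact sequence above, so $U=L\otimes V\oplus W_R$. These identifications are equivariant because $\wedge^2L$ is trivial. In these coordinates,
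$$a_y=(1,0,0)^T,\quad a_x=(0,-1,0)^T,\quad b_x=(1,0,0),\quad b_y=(0,1,0).$$
Write $b_z=(-B_x,-B_y,\mathsf i)$. The coefficients of $xz$ and $yz$ in $ba=0$ give $a_z=(-B_y,B_x,\mathsf j)^T$ for some $\mathsf j$. The coefficient of $z^2$ gives $[B_x,B_y]+\mathsf{ij}=0$. Surjectivity of $b$ gives the generation condition. So $E\cong E(M)$ for a pointed module $M$. ∎

**Lemma 6.3.** *For pointed $A$-modules $M_1,M_2$, the framed objects $\tau_*E(M_1)$ and $\tau_*E(M_2)$ are isomorphic if and only if $eM_1\cong eM_2$.*

*Proof.* Let $g:M\to M'$ be a morphism, and let $T$ be the kernel of the corresponding map $V\to V'$. The operators $B_x,B_y$ commute on $T$. The kernel of $\mathcal C(M)\to\mathcal C(M')$ is the Koszul complex of $x-zB_x$ and $y-zB_y$ on $T$. Its only cohomology is a sheaf $\mathcal T$ in degree $1$, supported away from $\ell_R$, with $H^0(\mathcal T)=T$. We obtain
$$0\to E(M)\to E(M')\to\mathcal T\to0 .$$
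By (6.1), $\tau_*E(g)$ is an isomorphism exactly when $eg$ is.

If $eM_1\cong eM_2=N$, apply this to the morphisms $M_1\leftarrow\widetilde N\to M_2$.

Conversely, suppose $\tau_*E(M_1)\cong\tau_*E(M_2)$ as framed objects. The sheaf $E(M_2)$ has no nonzero subsheaf in $\mathcal K$. So the isomorphism is represented by a map $E'\to E(M_2)$, where $E'\subseteq E(M_1)$ has quotient in $\mathcal K$. The sheaf $E'$ is admissible, so $E'=E(M')$ for some $M'$. Proposition 6.2 and the first paragraph give $eM_1\cong eM'\cong eM_2$. ∎

### 6.3 Representability

**Step 1: a family gives an $R$-point of $\mathcal M$.** Let $F$ be a family. Choose any lift and divide it by its largest subsheaf in $\mathcal K$. Call the result $E$.

Along $\ell_R$ the sheaf $E$ is $R$-flat with torsion-free closed fibres. So $z$ is injective on $E$ by [Mat, Theorem 22.5].

Let $E'$ be a torsion-free lift of $F_\kappa$. The higher Tor sheaves of $E$ with $\kappa$ lie in $\mathcal K$, so the projection formula gives
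$$\mathbf R\Gamma(E(-1))_I\otimes^{\mathbf L}_R\kappa\cong \mathbf R\Gamma(E_\kappa(-1))_I\cong\mathbf R\Gamma(E'(-1))_I .$$
By Proposition 6.2, the right side is concentrated in degree $1$, where it has dimension vector $n$. This holds for every $\kappa$. Hence $\mathbf R\Gamma(E(-1))_I$ is a projective module of rank vector $n$, placed in degree $1$.

In particular $H^0(E(-1))_I=0$. By Lemma 6.1(3) and (6.1), we get $E^0\in\mathcal K$, and therefore $E^0=0$. Thus $E$ is admissible, say $E=E(M)$, and $eM\in\mathcal M(R)$. By Lemma 6.3, the assignment $F\mapsto eM$ is well defined and injective on isomorphism classes.

**Step 2: every $R$-point arises.** Let $N\in\mathcal M(R)$, and put $E=E(\widetilde N)$ and $T_p=\mathcal Tor_p^R(E,\kappa)$. By Lemma 6.1(1), for $p>0$ the sheaf $T_p$ has finite support disjoint from $\ell$. The spectral sequence
$$H^q(T_p(-1))_I\ \Longrightarrow\ H^{q-p}\big(\mathbf R\Gamma(E(-1))_I\otimes^{\mathbf L}_R\kappa\big)$$
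therefore degenerates: every differential lands in a positive-degree cohomology group of some $T_p$ with $p>0$.

Since $e_IN$ is projective, the abutment is $e_IN\otimes\kappa$, placed in degree $1$. Hence
$$H^0(T_p(-1))_I=0\quad(p\ge0),\qquad H^1(E_\kappa(-1))_I=e_IN\otimes\kappa .$$
For $p>0$ this says that $T_p\in\mathcal K$, so $\tau_*E$ is flat. The torsion subsheaf of $E_\kappa$ is supported away from $\ell$, and the case $p=0$ shows that it lies in $\mathcal K$. So the closed fibres of $\tau_*E$ are torsion-free. Thus $\tau_*E$ is a family, and it maps to $N$.

**Step 3: base change.** Let $F=\tau_*E(M)$ be a family, and let $R\to R'$ be a homomorphism. Since $\mathcal C(M)\otimes_RR'=\mathcal C(M\otimes_RR')$, there is a natural map of framed sheaves
$$E(M)\otimes_RR'\to E(M\otimes_RR').$$
The target is admissible, so this map kills the largest subsheaf of the source that lies in $\mathcal K$. By Step 1, the quotient of the source by this subsheaf is $E(M'')$, where $eM''$ is the point attached to $F\otimes_RR'$.

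Proposition 6.2 now gives a surjection $eM''\to eM\otimes_RR'$. Both sides are projective $R'$-modules of the same rank, so it is an isomorphism. The bijection is therefore natural in $R$. This proves Theorem A. ∎

## 7. The nonreduced locus: proof of Theorem C

A pointed $A$-module $M$ over $\mathbb C$ has trivial stabiliser in $G_I\times G_K$. Hence the differential of the moment map $(r_i)_{i\in Q_0}$ is surjective at $M$, and $Z(v)$ is smooth there.

**Lemma 7.1.** *Let $M$ be a pointed $A$-module over $\mathbb C$. Suppose that $\operatorname{im}\alpha\ne\ker\beta$ in (2.2) for some $k\in K$. Then $dt\neq0$ at $eM$.*

*Proof.* Choose $\xi\in\ker\beta$ and $\lambda\in\widehat M_k^{\,*}$ with $\lambda\alpha=0$ and $\lambda(\xi)=1$. For $j\in Q_0\cup\{\infty\}$ put
$$\eta_j=\sum_{a:j\to k}(\xi\lambda)_{aa}\in\operatorname{End}M_j .$$
Then $\eta_k=0$ and $\sum_j\operatorname{tr}\eta_j=1$.

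Let $R=\mathbb C[\varepsilon]/(\varepsilon^2)$. Since the differential of the moment map is surjective, we can deform $M$ to a representation $M_\varepsilon$ of $P$ on $M\otimes R$ in which $r_i=\varepsilon\eta_i$ for all $i\in Q_0$. The traces of all the $r_j$ sum to zero. So on $M_\varepsilon$ we have
$$r_\infty=-\varepsilon\sum_{i\in Q_0}\operatorname{tr}\eta_i .$$

Now modify $M_\varepsilon$ at the vertex $k$ only. Put $M'_k=(M_k\otimes R)\oplus R/(\varepsilon)$, with
$$\alpha'(m,c)=\alpha_\varepsilon(m)+\varepsilon c\,\xi,\qquad \beta'(y)=\big(\beta_\varepsilon(y),\ \lambda(y\bmod\varepsilon)\big).$$
These maps are $R$-linear. Using $\beta_\varepsilon\alpha_\varepsilon=0$, $\beta\xi=0$ and $\lambda\alpha=0$, we find
$$\beta'\alpha'=0,\qquad \alpha'\beta'=\alpha_\varepsilon\beta_\varepsilon+\varepsilon\,\xi\lambda .$$
The modification therefore subtracts $\varepsilon\eta_j$ from $r_j$ for each $j\neq k$. On the resulting representation $M'$ we have $r_i=0$ for all $i\in Q_0$, and
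$$r_\infty=-\varepsilon\sum_{j\in Q_0\cup\{\infty\}}\operatorname{tr}\eta_j=-\varepsilon .$$
So $M'$ is an $A\otimes R$-module. The module $eM'$ is free over $R$ and reduces to $eM$, so it is pointed by Nakayama's lemma. It is a tangent vector to $\mathcal M$ on which $dt=-1$. ∎

**Lemma 7.2.** *Let $N\in\mathcal M(\mathbb C)$. If $M=\widetilde N$ has no nonzero submodule killed by $e$, then $\mathcal M$ is smooth at $N$.*

*Proof.* Let $N_R$ be a deformation of $N$ over a local Artin ring $(R,\mathfrak m)$, and put $M_R=\widetilde{N_R}$. Then $M_R/\mathfrak mM_R=M$. Consider the surjections of $A$-modules
$$(\mathfrak m^p/\mathfrak m^{p+1})\otimes M\longrightarrow\mathfrak m^pM_R/\mathfrak m^{p+1}M_R .$$
They become isomorphisms after applying $e$, because $N_R$ is flat. Their sources have no nonzero submodule killed by $e$, so they are isomorphisms. Hence $M_R$ is free over $R$.

Thus $M_R$ defines an $R$-point of $Z(v)$, where $\dim M=(1,v)$. Since $Z(v)$ is smooth at $M$, this point lifts along every surjection $R'\to R$ of local Artin rings. Applying $e$ gives a lift of $N_R$. So $\mathcal M$ is smooth at $N$. ∎

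**The equivalences.** Let $N$ be the module corresponding to $F$. Clearly (1) implies (2). Since $t$ is nilpotent by Theorem B, (2) implies (3).

By Proposition 6.2 and Lemma 6.3, the framed torsion-free lifts of $F$ correspond to the quotients of $\widetilde N$ by submodules killed by $e$. So (4) says that $\widetilde N$ has no nonzero such submodule. By Lemma 7.2, (4) implies (1).

Suppose (4) fails. A submodule killed by $e$ is a module over the finite-dimensional graded algebra $\Pi^K$. So $\widetilde N$ contains a vertex simple module $S_k$ with $k\in K$. Put $M=\widetilde N/S_k$. Let $\widetilde\alpha,\widetilde\beta$ and $\alpha,\beta$ be the maps (2.2) for $\widetilde N$ and $M$ respectively. The map $\widetilde\beta$ is surjective because $\widetilde N$ is generated at $\infty$. Therefore
$$\operatorname{im}\alpha=\operatorname{im}\widetilde\alpha\subseteq\ker\widetilde\beta\subsetneq\ker\beta .$$
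By Lemma 7.1, (3) fails. This proves the equivalences.

**Nonreducedness.** Assume $K\neq\varnothing$, $w\neq0$ and $n=m\delta|_I$ with $m\ge1$. For a module of dimension $(1,v)$ we have
$$\dim\ker\beta-\dim\operatorname{im}\alpha\ge u_k(v).$$
By Lemma 7.1, it suffices to find a pointed module with $v|_I=n$ and $u_k(v)>0$ for some $k\in K$.

Suppose first that $w_k>0$ for some $k\in K$. The structure sheaf of a union of $m$ distinct free orbits is an equivariant quotient of $W\otimes\mathcal O_{\mathbb C^2}$. With $\mathsf j=0$, it gives a pointed module with $v=m\delta$ and $u_k(v)=w_k>0$.

Suppose instead that $w|_K=0$. Choose any $k\in K$ and put $v=m\delta-\mathbf e_k$, so that $u_k(v)=2$. The vector $v$ is a positive real root with $w\cdot v>0$. Let $\Lambda_w$ be the dominant weight with coordinates $w$. By the theory of $\mathfrak{sl}_2$-strings, $\Lambda_w-v$ is a weight of the irreducible integrable module of highest weight $\Lambda_w$. By [Na1, Theorem 10.2], this weight space is the top homology of a subvariety of the smooth quiver variety of dimension vector $v$ and framing $w$. That quiver variety is therefore nonempty. Its points, after dualising to match our stability convention, are pointed modules of dimension $(1,v)$. ∎

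**Example 7.3.** Take $\Gamma=\{\pm1\}$, $I=\{0\}$, $n=1$ and $w=\mathbf e_0$. The algebra $A_I$ is generated over its idempotents by the framing arrows $b,\bar b$ and the four entries of $D$. The relations are $D^2=0$ and $\epsilon(b)b\bar b=D_{11}+D_{22}$. Normalising $b=1$ gives
$$\mathcal M=\{D\in\operatorname{Mat}_2: D^2=0\},\qquad t=-\operatorname{tr}D .$$
This is the quadric cone $\mathbb C^2/\Gamma$ with an embedded point at its vertex. The quiver variety and $\operatorname{Hilb}^1(\mathbb C^2/\Gamma)$ are both the reduced cone $\{t=0\}$. So even in rank one, the moduli scheme of framed sheaves differs from the Hilbert scheme.
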